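\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\so{\mathfrak{so}}
\def\nn{\mathfrak{n}}
\def\Spin{\mathrm{Spin}}
\def\eps{\epsilon}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{\textsc{The on-shell three-point amplitude in any dimension\\ and WZW fusion rules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all Poincar\'e-invariant three-point amplitudes in $D\geq5$ dimensions, for arbitrary masses and arbitrary finite-dimensional representations of the Little Group. For three massless particles we prove that the Little Group equations are those defining the conformal blocks of the $\so(D-2)$ Wess-Zumino-Witten model, with level equal to the mass dimension of the amplitude. The number of couplings with a given number of derivatives is therefore a fusion coefficient, computed by the Verlinde formula. We also prove that each of these amplitudes is a covariant polynomial in momenta and polarizations. As an application, the massless particles that admit a two-derivative cubic coupling are exactly scalars, spinors, $p$-forms, gravitini and gravitons.
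\end{abstract}

\subsection*{Note to the reader}

We assume familiarity with highest weight representations, and in Section~\ref{locality} with some commutative algebra. No conformal field theory is needed beyond the results quoted in Section~\ref{fusion}. An amplitude always means an on-shell structure on complex kinematics. Off-shell completions and consistency at four points are not addressed.

\section*{Introduction}

Three particles on their mass shells have no kinematic invariant to depend on, so symmetry fixes their amplitude up to finitely many constants. In four dimensions this was shown by Benincasa and Cachazo for massless particles~\cite{BC}, and by Conde and Marzolla for massive ones~\cite{CM}. The lecture notes~\cite{Marzolla} derive both results from the equations imposed by the Little Group (LG). They leave open the number of couplings among three massive particles, which follows from~\cite{CPPR,KSD,AHH}. The four-dimensional problem is thus closed.

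In $D$ dimensions a particle is labeled by a whole Young diagram. When the plane spanned by the momenta has a non-degenerate metric, the amplitudes are the singlets of the rotations transverse to it. This rule is due to Kravchuk and Simmons-Duffin~\cite{KSD}. It fails for three massless particles, whose momenta span a totally null plane, and this is the case that contains Yang-Mills theory, gravity and higher-spin gauge fields.

For that case the most general results we know of are Metsaev's~\cite{Met1,Met2}. Working in light-cone gauge, he classified the parity-even vertices of totally symmetric fields, constructed a wide class of mixed-symmetry vertices, and gave complete lists for massless bosons in $D=5,6$. Covariant vertices for symmetric fields were found in~\cite{MMR,ST}. More recent classifications fix the dimension~\cite{PRRVZ} or two of the particles~\cite{CCGKMM}, and~\cite{Resh} constructs a subset of the vertices of mixed-antisymmetric fields. To our knowledge, neither a complete list nor a counting formula has been available for general massless representations in $D\geq7$.

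We provide both here. Let $\lambda,\mu,\nu$ be highest weights of $\so(D-2)$, and let $N_k(\lambda,\mu,\nu)$ be the number of massless amplitudes of mass dimension $k$. For bosons, $k$ is the number of derivatives. We will prove that $N_k$ vanishes unless the first two rows of each diagram have total length at most $k$, and that otherwise
\[
N_k(\lambda,\mu,\nu)=\text{multiplicity of }(k,0,\ldots,0)\text{ in the level-$k$ fusion product }\lambda\times\mu\times\nu\ .
\]
Fermions, self-dual fields and parity-odd couplings are all included. The proof also constructs the amplitudes and shows that they are local.

Section~\ref{reps} defines amplitudes by means of frames, in the spirit of~\cite{KSD}. Section~\ref{fusion} recalls the description of conformal blocks by Feigin, Schechtman and Varchenko~\cite{FSV}, which is our main external tool. In Section~\ref{constraints} we derive and solve the LG equations. Their reduction to $\so(D-4)$ parallels the light-cone one of~\cite{Met1}, and the way we eliminate one leg adapts the classical argument of~\cite{PRV}. The identification with conformal blocks and the general proof of locality are, as far as we know, new. The same section treats the remaining degenerate mass configurations, which are much simpler. Section~\ref{applications} contains applications.

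\section{Poincar\'e representations and the amplitude}\label{reps}

We use complex momenta and the group $G=\Spin(D,\CC)$, and we set $n=D-2\geq3$ and $r=\lfloor n/2\rfloor$. We choose a basis of $\CC^D$ made of null vectors $e_a,\bar e_a$, $a=0,\ldots,r$, with $e_a\cdot\bar e_b=\delta_{ab}$ and all other products zero, completed by a unit vector $e_*$ when $D$ is odd. Two subspaces will recur:
\begin{equation}
T=\{e_0,\bar e_0\}^\perp\cong\CC^{D-2}\ ,\qquad W=\{e_0,\bar e_0,e_1,\bar e_1\}^\perp\cong\CC^{D-4}\ .
\end{equation}
Lorentz generators are written as bivectors, $(u\wedge v)\,x=u\,(v\cdot x)-v\,(u\cdot x)$. The Cartan generators are $H_a=e_a\wedge\bar e_a$.

\subsection{Little Group for massless momenta}

The LG of $e_0$ is $L=\Spin(T)\ltimes\exp(e_0\wedge T)$. We exclude continuous spin, so the second factor acts trivially. A particle is then an irreducible representation $V_\lambda$ of $\so(T)$, with highest weight $\lambda=\sum_{a=1}^r\lambda_a\eps_a$ in the orthonormal basis dual to $H_1,\ldots,H_r$. The rows obey $\lambda_1\geq\ldots\geq\lambda_r\geq0$ for odd $n$, and $\lambda_1\geq\ldots\geq\lambda_{r-1}\geq|\lambda_r|$ for even $n$. They are all integers for a boson and all half-odd for a fermion. The highest weight of the dual representation is denoted by $\lambda^*$, and differs from $\lambda$ at most by the sign of $\lambda_r$.

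\subsection{The amplitude and its mass dimension}

A \emph{frame} for a null momentum $p\neq0$ is an element $g\in G$ with $ge_0=p$. An \emph{amplitude} for the particles $\lambda,\mu,\nu$ is a function
\[
M(g_1,g_2,g_3)\in V_\lambda\otimes V_\mu\otimes V_\nu\ ,
\]
defined when the momenta $p_i=g_ie_0$ sum to zero and span a plane, such that
\begin{equation}\label{cov}
M(gg_1l_1,\,gg_2l_2,\,gg_3l_3)=\big(l_1^{-1}\otimes l_2^{-1}\otimes l_3^{-1}\big)\,M(g_1,g_2,g_3)\ ,\qquad g\in G\ ,\quad l_i\in L\ .
\end{equation}
This expresses Lorentz invariance and LG covariance. Only physical polarizations appear, so gauge invariance is built in. The legs are distinguishable until Section~\ref{identical}.

The boost $e^{sH_0}$ rescales $e_0$ and leaves $T$ untouched. We say that $M$ has \emph{dimension} $k$ if
\begin{equation}\label{degree}
M(g_1e^{sH_0},g_2e^{sH_0},g_3e^{sH_0})=e^{ks}\,M(g_1,g_2,g_3)\ .
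\end{equation}
We will see that $k$ counts powers of momenta, each external spinor contributing one half. The Yang-Mills and Yukawa amplitudes have $k=1$, and the Einstein amplitude has $k=2$. The number of independent amplitudes of dimension $k$ is $N_k(\lambda,\mu,\nu)$.

\section{Fusion rules of the Little Group}\label{fusion}

Let $\Theta$ be the set of highest roots of the simple factors of $\so(n)$:
\[
\Theta=\{\eps_1+\eps_2\}\ \ (n\geq5)\ ,\qquad \Theta=\{\eps_1+\eps_2,\ \eps_1-\eps_2\}\ \ (n=4)\ ,\qquad \Theta=\{\eps_1\}\ \ (n=3)\ .
\]
The root vectors $E_\theta$ are of the form $e_1\wedge w$, with $w=e_2$, $\bar e_2$ or $e_*$. The weights integrable at level $k$ form the finite set
\begin{equation}\label{Pk}
P_k=\big\{\lambda\ \text{dominant}:\ \ell(\lambda)\leq k\big\}\ ,\qquad \ell(\lambda)=\max_{\theta\in\Theta}\,(\lambda,\theta)=\lambda_1+|\lambda_2|\ ,
\end{equation}
with $\lambda_2=0$ for $n=3$. By level $k$ we mean $\mathfrak{sl}(2)_k\oplus\mathfrak{sl}(2)_k$ when $n=4$, and $\mathfrak{sl}(2)_{2k}$ when $n=3$.

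The set $P_k$ is a basis of the fusion ring of the Wess-Zumino-Witten (WZW) model. We write $[\lambda\times\mu\times\cdots:\tau]_k$ for the multiplicity of $\tau$ in a fusion product. It equals the dimension of a space of conformal blocks on the sphere~\cite{TUY,Beauville}, which has the following description.

\medskip\noindent
\textbf{Conformal blocks}~\cite[Theorem 2.10]{FSV}. \emph{Let $\Lambda_1,\ldots,\Lambda_m,\tau\in P_k$, and let $z_1,\ldots,z_m$ be distinct complex numbers. Then $[\Lambda_1\times\cdots\times\Lambda_m:\tau]_k$ is the dimension of the space of highest weight vectors $x\in V_{\Lambda_1}\otimes\cdots\otimes V_{\Lambda_m}$ of weight $\tau$ such that}
\begin{equation}\label{FSV}
\Big(\sum_i z_i\,E_\theta^{(i)}\Big)^{d_\theta+1}x=0\ ,\qquad d_\theta=\frac{2\,\big(k-(\tau,\theta)\big)}{(\theta,\theta)}\ ,\qquad\theta\in\Theta\ .
\end{equation}
Here the superscript $(i)$ indicates the factor on which a generator acts. The statement in~\cite{FSV} concerns a cokernel, and ours is its transpose under the contravariant form. It is given there for simple algebras and positive level. For $n=4$ it applies to each $\mathfrak{sl}(2)$ separately, and for $k=0$ it is trivial.

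The weight $k\eps_1$ is a simple current of order two~\cite{DMS}. Fusion with it is the involution of $P_k$
\begin{equation}\label{J}
k\eps_1\times\lambda=J\lambda\ ,\qquad
J\lambda=\begin{cases}(k-\lambda_1,\lambda_2,\ldots,\lambda_r) & n\ \text{odd}\ ,\\ (k-\lambda_1,\lambda_2,\ldots,\lambda_{r-1},-\lambda_r) & n\ \text{even}\ .\end{cases}
\end{equation}

Finally, we quote the Verlinde formula~\cite{Verlinde,Faltings,DMS}. Put $\kappa=k+n-2$ and $t_\sigma=\exp\big(2\pi i(\sigma+\rho)/\kappa\big)$, with $\rho$ the Weyl vector, and let $\chi_\lambda$ be the character of $V_\lambda$. Then
\begin{equation}\label{Verlinde}
[\Lambda_1\times\cdots\times\Lambda_m:\tau]_k=\frac{1}{4\kappa^r}\sum_{\sigma\in P_k}\overline{\chi_\tau(t_\sigma)}\,\prod_{i}\chi_{\Lambda_i}(t_\sigma)\prod_{\alpha>0}4\sin^2\frac{\pi(\alpha,\sigma+\rho)}{\kappa}\ ,
\end{equation}
and for the simple current $\chi_{k\eps_1}(t_\sigma)=(-1)^{2\sigma_1}$.

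\section{Constraining the amplitude: the LG equations}\label{constraints}

\subsection{Massless LG equations}

Three null momenta with zero sum are mutually orthogonal. By Witt's theorem, the configurations that span a plane form one orbit of the orthogonal group. Since $W\neq0$, a reflection fixes this plane pointwise, so they also form one orbit of $G$. We take as representative
\begin{equation}\label{frames}
p_i=\beta_i\,(e_0+z_ie_1)\ ,\qquad \hat g_i=\exp(z_i\,e_1\wedge\bar e_0)\,\exp(H_0\log\beta_i)\ ,
\end{equation}
where the $z_i$ are distinct, the $\beta_i$ are non-zero, and $\sum\beta_i=\sum\beta_iz_i=0$. The $z_i$ are the positions of the particles on the projective line of null directions in the plane.

By~\eqref{cov}, an amplitude is determined by the single vector $v=M(\hat g_1,\hat g_2,\hat g_3)$. Let $S\subset G$ be the subgroup fixing $e_0$ and $e_1$. Formula~\eqref{cov} extends a given $v$ consistently if and only if $v$ is invariant under $S$, where $h\in S$ acts on leg $i$ as $\hat g_i^{-1}h\,\hat g_i\in L$. The Lie algebra of $S$ is
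\[
\so(W)\ \oplus\ e_1\wedge W\ \oplus\ e_0\wedge W\ \oplus\ \CC\,e_0\wedge e_1\ .
\]
The inverse frame $\hat g_i^{-1}$ fixes $e_1$ and $W$, and sends $e_0$ to $\beta_i^{-1}e_0-z_ie_1$. Hence it fixes $\so(W)$ and the generators $K_w=e_1\wedge w$, $w\in W$, while
\begin{equation}\label{pull}
e_0\wedge w\ \longmapsto\ \beta_i^{-1}\,e_0\wedge w-z_i\,K_w\ ,\qquad e_0\wedge e_1\ \longmapsto\ \beta_i^{-1}\,e_0\wedge e_1\ .
\end{equation}
The terms in $e_0\wedge T$ act trivially on the states.

To read off the dimension, notice that $H_0+H_1$ commutes with $e_1\wedge\bar e_0$. Therefore
\[
\hat g_i\,e^{sH_0}=e^{s(H_0+H_1)}\,\hat g_i\,e^{-sH_1}\ ,
\]
and by~\eqref{cov} the left side of~\eqref{degree} equals $e^{sH_1}v$. Here and below, a generator without superscript acts on all the legs at hand. We arrive at the LG equations
\begin{align}
&\so(W)\,v=0\ ,\qquad K_w\,v=0\ ,\qquad H_1\,v=k\,v\ ,\label{LG1}\\
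&\big(z_1K_w^{(1)}+z_2K_w^{(2)}+z_3K_w^{(3)}\big)\,v=0\ ,\label{LG2}
\end{align}
for all $w\in W$.

The group $S$ is generated by its identity component and by the central element $e^{2\pi iH_1}$, so the only global condition is $k\in\mathbb Z$. In particular the number of fermions is even. Since $H_1$ normalizes the other operators in~(\ref{LG1}--\ref{LG2}), every amplitude is a sum of amplitudes of definite dimension.

For comparison, in $D=4$ we have $W=0$ and there are two orbits. Only the equation for $H_1$ survives. It gives one amplitude per orbit, with $k=\pm(h_1+h_2+h_3)$ in terms of the helicities, as in~\cite{BC,Marzolla}. The operators $K_w$ are the new feature of higher dimensions.

\subsection{The massless three-point amplitude}

The positive root spaces of $\so(T)$ are spanned by those of $\so(W)$ and by the $K_w$. Moreover, a highest weight vector of $\so(W)$ with zero weight is an invariant. So the equations~\eqref{LG1} say precisely that $v$ is a \emph{highest weight vector of weight $k\eps_1$}. This already requires
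\begin{equation}\label{upper}
0\leq k\leq\lambda_1+\mu_1+\nu_1\ .
\end{equation}

Given~\eqref{LG1}, the vectors $w$ for which~\eqref{LG2} holds form an $\so(W)$-submodule of $W$. The vectors associated with the roots in $\Theta$ generate $W$. Thus~\eqref{LG2} is equivalent to
\begin{equation}\label{block}
\sum_{i=1}^3 z_i\,E^{(i)}_\theta\,v=0\ ,\qquad\theta\in\Theta\ .
\end{equation}
This is equation~\eqref{FSV} for $\tau=k\eps_1$, because $(k\eps_1,\theta)=k$ and so $d_\theta=0$. Whenever $\lambda,\mu,\nu\in P_k$, the amplitudes of dimension $k$ are therefore the conformal blocks of level $k$, with the particles at $z_1,z_2,z_3$ and the simple current at infinity.

It remains to show that there are no amplitudes when one of the weights lies outside $P_k$. We do so by eliminating one leg, which will also give the most practical form of the solution.

\subsubsection{Elimination of the third leg}

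We choose $(z_1,z_2,z_3)=(1,-1,0)$ and $(\beta_1,\beta_2,\beta_3)=(1,1,-2)$, and we view $v$ as a linear map $\varphi:V_{\nu^*}\to V_\lambda\otimes V_\mu$. Equation~\eqref{LG2} says that $\varphi$ takes values in
\[
Y=\big\{y\in V_\lambda\otimes V_\mu:\ K^{(1)}_wy=K^{(2)}_wy\ \text{ for all }w\in W\big\}\ .
\]
This space is stable under $\so(W)$, $H_1$ and each $K^{(i)}_w$, since the $K_w$ commute among themselves. Equations~\eqref{LG1} say that $\varphi$ commutes with $\so(W)$ and with the $K_w$, and raises $H_1$ by $k$.

Let $\nn$ be spanned by the $K_w$ and the \emph{negative} root spaces of $\so(W)$. It is the sum of the positive root spaces for another ordering of the roots of $\so(T)$. The simple roots of this ordering are the elements of $\Theta$, together with $-\alpha$ for $\alpha$ a simple root of $\so(W)$. A map between finite-dimensional modules that commutes with a Borel subalgebra of $\so(W)$ commutes with all of $\so(W)$. So $\varphi$ is just a map of $\nn$-modules $V_{\nu^*}\to Y$ that shifts weights by $k\eps_1$.

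For the new ordering, the lowest weight $\omega$ of $V_{\nu^*}$ is obtained from $\nu^*$ by changing the sign of the first row, and also of the last one if $n$ is even. Indeed, this is a Weyl conjugate of $\nu^*$ whose product with each new simple root is non-positive. We define
\begin{equation}\label{tau}
\tau=k\eps_1+\omega=J\nu^*\ ,
\end{equation}
where $J$ is given by the formula~\eqref{J}, whether or not $\nu\in P_k$.

As an $\nn$-module, $V_{\nu^*}$ is generated by its lowest weight vector $u$, and a complete set of relations is~\cite[\S21.4]{Humphreys}
\begin{equation}\label{relations}
E_\gamma^{\,d_\gamma+1}\,u=0\ ,\qquad d_\gamma=-\frac{2\,(\omega,\gamma)}{(\gamma,\gamma)}\ ,
\end{equation}
with $\gamma$ running over the new simple roots. Giving $\varphi$ is thus the same as giving a vector $y=\varphi(u)\in Y$ of weight $\tau$ that obeys~\eqref{relations}. There are two kinds of relations.
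\begin{itemize}
\item For $\gamma=-\alpha$, the vector $y$ has weight $d_\gamma\geq0$ under the $\mathfrak{sl}(2)$ of $\alpha$. In a finite-dimensional module the relation is then equivalent to $E_\alpha y=0$.
\item For $\gamma=\theta\in\Theta$, we have $(\eps_1,\theta)=1$, so $d_\gamma$ is the number $d_\theta$ of~\eqref{FSV}. On $Y$ we have $E_\theta=2E^{(1)}_\theta$, so the relation reads $\big(E^{(1)}_\theta\big)^{d_\theta+1}y=0$.
\end{itemize}

Now set $x=\exp\big(i\pi H_1^{(2)}\big)\,y$. This rotation of the second leg reverses the sign of $K^{(2)}_w$ and commutes with $\so(W)$ and with the first leg. The condition $y\in Y$ becomes $K_wx=0$, which together with $E_\alpha x=0$ makes $x$ a highest weight vector. We have proved that, for any three weights and any integer $k$, the amplitudes of dimension $k$ are in linear bijection with
\begin{equation}\label{reduced}
\Big\{x\in V_\lambda\otimes V_\mu\ \text{ highest weight vector of weight }J\nu^*:\quad\big(E^{(1)}_\theta\big)^{d_\theta+1}x=0\ \ \text{for }\theta\in\Theta\Big\}\ .
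\end{equation}
For $n\geq5$ the exponent is simply $\nu_1-\nu_2+1$. The bijection is explicit. From $x$ we recover $y$, then $\varphi(Xu)=Xy$ for $X\in U(\nn)$ gives $v$, and~\eqref{cov} gives the amplitude in any frame.

\subsubsection{The number of couplings}

The space~\eqref{reduced} is zero unless $J\nu^*$ is dominant, that is unless $k-\nu_1\geq|\nu_2|$. This is the condition $\nu\in P_k$. The definition~\eqref{cov} treats the three legs alike, so the same condition is necessary for $\lambda$ and $\mu$. When all three hold, both~\eqref{block} and~\eqref{reduced} are instances of~\eqref{FSV}, the latter with the two points $1$ and $0$. This completes the proof of our main result.

\medskip\noindent
\textbf{Massless three-point amplitudes.} \emph{Let $D\geq5$, and let $\lambda,\mu,\nu$ be any highest weights of $\so(D-2)$. An amplitude of dimension $k$ can exist only if $k$ is an integer and}
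\begin{equation}\label{bound}
\max\big\{\lambda_1+|\lambda_2|,\ \mu_1+|\mu_2|,\ \nu_1+|\nu_2|\big\}\ \leq\ k\ \leq\ \lambda_1+\mu_1+\nu_1\ .
\end{equation}
\emph{In this range the amplitudes are the solutions of~\eqref{reduced}, and their number is}
\begin{align}
N_k(\lambda,\mu,\nu)&=[\lambda\times\mu\times\nu:k\eps_1]_k=[\lambda\times\mu:J\nu^*]_k\label{main}\\
&=\frac{1}{4\kappa^r}\sum_{\sigma\in P_k}(-1)^{2\sigma_1}\,\chi_\lambda(t_\sigma)\,\chi_\mu(t_\sigma)\,\chi_\nu(t_\sigma)\prod_{\alpha>0}4\sin^2\frac{\pi(\alpha,\sigma+\rho)}{\kappa}\ .\nonumber
\end{align}

Since $J$ permutes $P_k$, every fusion coefficient of $\so(D-2)$ occurs as a number of cubic couplings. The two counting problems are equivalent.

Two corollaries are useful in practice. First, $J$ has order two, so for weights in $P_k$
\begin{equation}\label{duality}
N_k(\lambda,\mu,\nu)=N_k(J\lambda,J\mu,\nu)\ .
\end{equation}
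This symmetry relates couplings of particles of different spin. At $k=2$, for instance, it exchanges a pair of gravitons with a pair of scalars.

Second, for $n\geq5$ the vector required to vanish in~\eqref{reduced} has $H_1=k-\nu_2+1$, while $H_1\leq\lambda_1+\mu_1$ on $V_\lambda\otimes V_\mu$. Hence
\begin{equation}\label{classical}
N_k(\lambda,\mu,\nu)=\text{multiplicity of }V_{J\nu^*}\text{ in }V_\lambda\otimes V_\mu\qquad\text{if }\ k\geq\lambda_1+\mu_1+\nu_2\ .
\end{equation}

\subsection{Identical particles}\label{identical}

Let $\lambda=\mu$, and let $\Pi$ swap the first two tensor factors. The exchange of the two particles sends $M$ to $\zeta\,\Pi\,M(g_2,g_1,g_3)$, where $\zeta=(-1)^{2\lambda_1}$ accounts for statistics.

In the frames of the previous subsection, $R=e^{i\pi H_1}$ satisfies $R\hat g_1=\hat g_2R$, $R\hat g_2=\hat g_1R$ and $R\hat g_3=\hat g_3R$. Then~\eqref{cov} gives $M(\hat g_2,\hat g_1,\hat g_3)=R^{-1}v=(-1)^kv$. So the exchange acts on $y$ as $\zeta(-1)^k\Pi$. To pass to $x$ we use
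\[
e^{i\pi H_1^{(2)}}\,\Pi\,y=\Pi\,e^{i\pi H_1}\,e^{-2\pi iH_1^{(2)}}\,x=\zeta\,(-1)^{k-\nu_1}\,\Pi\,x\ .
\]
The exchange therefore acts on $x$ as $(-1)^{\nu_1}\Pi$. \emph{For two identical particles without internal labels, the allowed amplitudes are the solutions of~\eqref{reduced} that lie in $\mathrm{Sym}^2V_\lambda$ when $\nu_1$ is even, and in $\Lambda^2V_\lambda$ when $\nu_1$ is odd.}

\subsection{Locality}\label{locality}

Our definition of the amplitude did not ask for any regularity where the momenta become collinear or soft. One could then fear that~\eqref{main} also counts non-local structures. We now show that it does not.

For each leg we introduce $r$ polarization vectors $\xi_i^a$ with $\xi_i^a\cdot p_i=0$, and for each fermion a Dirac spinor $u_i$ with $\sla{p}_iu_i=0$. The representation $V_\lambda$ embeds in the polynomials in $r$ vectors of $T=e_0^\perp/e_0$, of degree $\lfloor|\lambda_a|\rfloor$ in the $a$-th vector. For a fermion these polynomials are in addition linear in a spinor of $T$, that is in an element of $\ker\sla{e}_0$.

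We fix such an embedding for each leg, and evaluate $M(g_1,g_2,g_3)$ on $g_i^{-1}\xi_i^a$ and $g_i^{-1}u_i$. By~\eqref{cov}, the result $\mathcal M(p,\xi,u)$ does not depend on the frames. It is Lorentz invariant, and unchanged by $\xi_i^a\to\xi_i^a+c\,p_i$. It is a regular algebraic function, because the frames form a single orbit of $G\times L^3$ and the representations are algebraic. Since $H_0=\frac12$ on $\ker\sla{e}_0$, it has degree $k-f/2$ in the momenta, where $f\in\{0,2\}$ is the number of fermions.

So far $\mathcal M$ is defined only over the open set $Z^\circ$, where the momenta span a plane, of the variety
\[
Z=\big\{(p_i,\xi_i^a):\ p_i^2=0\ ,\ \ p_1+p_2+p_3=0\ ,\ \ \xi_i^a\cdot p_i=0\big\}\ .
\]
These $3+D+3r$ equations have independent differentials on $Z^\circ$, which is thus smooth, of dimension $2D-3+3r(D-1)$. The rest of $Z$ consists of three kinds of loci:
\begin{center}
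\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
momenta & dim.\ of the $p$'s & dim.\ of the $\xi$'s & $\dim Z^\circ-\dim(\text{locus})$\\
\hline
collinear, non-zero & $D$ & $3r(D-1)$ & $D-3$\\
exactly one zero & $D-1$ & $3r(D-1)+r$ & $n-r$\\
all zero & $0$ & $3rD$ & $2n+1-3r$\\
\hline
\end{tabular}
\end{center}
For $D\geq5$ every entry of the last column is at least two.

To exploit this, let $\mathcal R_i=\CC[p_i,\xi_i^a]$. We set $\mathcal F_i=\mathcal R_i/(p_i^2)$ for a boson. For a fermion we let $\mathcal F_i$ be the cokernel of the transpose of $\sla{p}_i$, acting on dual spinors with entries in $\mathcal R_i$. In both cases $\mathcal F_i$ is annihilated by $p_i^2$, is supported on the whole cone $p_i^2=0$, and has a free resolution of length one. The module $\mathcal F_1\otimes_\CC\mathcal F_2\otimes_\CC\mathcal F_3$ has a free resolution of length three and support of codimension three, so it is Cohen-Macaulay.

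According to the table, the remaining $D+3r$ homogeneous equations of $Z$ lower the dimension of the support by exactly $D+3r$. They thus form a regular sequence, and the quotient $\mathcal F$ is Cohen-Macaulay with support $Z$. Its depth along $Z\setminus Z^\circ$ equals the codimension of that set, and is at least two~\cite[\S2.1]{BH}. Consequently every section of $\mathcal F$ over $Z^\circ$ comes from an element of $\mathcal F$~\cite[Theorem 3.8]{Hartshorne}.

Over the smooth set $Z^\circ$ the fibers of $\mathcal F$ have constant dimension. So $\mathcal F$ is there the vector bundle of multilinear forms in the on-shell spinors, or the trivial line bundle if $f=0$, and $\mathcal M$ is one of its sections. It follows that $\mathcal M$ is the restriction of a polynomial. Restriction commutes with $G$ and preserves degrees, and $G$ is reductive, so this polynomial can be chosen invariant and homogeneous. We conclude:

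\medskip\noindent
\emph{For $D\geq5$, every massless amplitude of dimension $k$ is the on-shell value of a Lorentz-invariant polynomial in momenta, polarization vectors and spinors, of degree $k-f/2$ in the momenta.}
\medskip

Conversely, any such polynomial that is gauge invariant on shell defines an amplitude. Thus~\eqref{main} counts the local covariant cubic vertices, modulo those that vanish on shell. In $D=4$ the collinear locus has codimension one and the argument breaks down. It must do so, since some four-dimensional amplitudes have no local covariant vertex of this kind~\cite{CJM}.

\subsection{The massive three-point amplitude}

For a massive leg the LG is $\Spin(D-1)$, and~\eqref{cov} is modified accordingly. For fixed masses, the configurations spanning a plane again form one orbit, and the amplitudes are the invariants of the subgroup fixing that plane pointwise. The Gram determinant of the plane is proportional to
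\[
(m_1+m_2+m_3)(m_1+m_2-m_3)(m_1-m_2+m_3)(m_1-m_2-m_3)\ .
\]
If it is non-zero, the subgroup is $\Spin(D-2)$ and we recover the rule of~\cite{KSD}. Besides the massless case, it vanishes for three massive particles at threshold, and for two equal masses with one massless particle.

In both cases we take $p_1$ massive, and the plane is spanned by $p_1$ and a null vector $q\perp p_1$. Its stabilizer is $S'=\Spin(W')\ltimes\exp(q\wedge W')$, where $W'\cong\CC^{D-3}$ is a complement of $q$ in $\{p_1,q\}^\perp$. Any massive momentum in the plane can be written as $c\,\exp(t\,q\wedge p_1)\,p_1$ with $c\neq0$, and this null rotation commutes with $S'$. So $S'$ acts on all the massive legs through one and the same $\Spin(D-1)$, the stabilizer of $p_1$. We denote their representations by $U_i$, all referred to a common orientation of $p_1^\perp$. On a massless leg, $p_3\propto q$, the generators $q\wedge W'$ act trivially and $\Spin(W')$ acts by restriction.

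In an irreducible representation $U_\tau$ of $\Spin(D-1)$, the vectors annihilated by $q\wedge W'$ form the irreducible representation of $\Spin(W')$ with highest weight $(\tau_2,\tau_3,\ldots)$. The two remaining counts follow at once.

\subsubsection{Three massive particles at threshold}

The representation $U_\tau$ contains one $S'$-invariant if $\tau$ has at most one row, and none otherwise. The same is true of $\Spin(D-2)$-invariants. The number of amplitudes is therefore $\dim(U_1\otimes U_2\otimes U_3)^{\Spin(D-2)}$, exactly as away from threshold.

\subsubsection{Two equal masses and one massless particle}

Let the massless particle have weight $\nu$, and let $c^\tau$ be the multiplicity of $U_\tau$ in $U_1\otimes U_2$. The restriction of $V_\nu$ to $\Spin(W')$ is self-dual and given by the interlacing rule~\cite{GW}. Hence
\begin{equation}\label{equalmass}
\#\text{ of couplings}=\sum_\tau c^\tau\ ,\qquad\text{summed over }\ \nu_1\geq\tau_2\geq\nu_2\geq\tau_3\geq\ldots\ .
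\end{equation}
The last entry of the chain is taken in absolute value, and $\tau$ and $\nu$ are both integer or both half-odd. For unequal masses the rule of~\cite{KSD} gives the same sum with the single extra condition $\tau_1\geq\nu_1$. In $D=4$ this is the familiar restriction on the helicity, which disappears when the masses coincide~\cite{CM,AHH}.

\section{Applications}\label{applications}

\subsection{Five and six dimensions}

The fusion rules of $\mathfrak{sl}(2)$ at level $l$ give $[a_1\times a_2:l-a_3]_l=1$, for Dynkin labels $a_i$, exactly when
\begin{equation}\label{sl2}
\textstyle\sum_ia_i-2\min_ia_i\ \leq\ l\ \leq\ \sum_ia_i\ ,\qquad l\equiv\sum_ia_i\pmod 2\ ,
\end{equation}
and give zero otherwise.

In $D=5$ we have $a_i=2s_i$ and $l=2k$. For an even number of fermions there is thus one amplitude for each integer $k$ between $\sum s_i-2s_{\min}$ and $\sum s_i$. In $D=6$ each particle carries two labels, $\lambda_1+\lambda_2$ and $\lambda_1-\lambda_2$. There is one amplitude when~\eqref{sl2} holds with $l=k$ for both sets of labels, and none otherwise. These are the two dimensions solved in~\cite{Met1}.

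As a check, two self-dual tensors and a vector have labels $(2,2,1)$ and $(0,0,1)$. The first set needs $k\geq3$ and the second needs $k=1$, so there is no amplitude, in line with~\cite{CHR}.

\subsection{Gauge and gravitational couplings}

The lower bound in~\eqref{bound} constrains each particle separately, whatever the other two are. Solving $\lambda_1+|\lambda_2|\leq k$ for the lowest values of $k$, we find:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
$k$ & representations that first appear in $P_k$\\
\hline
$0$ & scalar\\
$1$ & spinors $(\frac12,\ldots,\pm\frac12)$, vector $(1)$\\
$2$ & $p$-forms $(1,\ldots,1)$ with $p\geq2$, including chiral ones,\\
 & gravitini $(\frac32,\frac12,\ldots,\pm\frac12)$, graviton $(2)$\\
\hline
\end{tabular}
\end{center}
Level one contains the kinds of particles found in supersymmetric gauge theories, and level two those found in supergravity, although no supersymmetry was assumed.

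The bound is sharp. Take for the third particle the symmetric tensor $\nu=s\,\eps_1$, and set $k=s$. Then $J\nu^*=0$ is the identity of the fusion ring, and
\begin{equation}\label{minimal}
N_s(\lambda,\mu,s\,\eps_1)=\begin{cases}1&\text{if }\mu=\lambda^*\text{ and }\lambda_1+|\lambda_2|\leq s\ ,\\0&\text{otherwise}\ .\end{cases}
\end{equation}
For $s=1$ and $s=2$ these are the minimal couplings to photons and gravitons. Therefore, \emph{in any $D\geq5$, a massless particle admits a cubic coupling with the dimension of the Einstein vertex if and only if it appears in the table. Its coupling of that dimension to a graviton is then unique.}

This extends to all representations the statement of Weinberg and Witten~\cite{WW}, in the on-shell form given by Porrati~\cite{Porrati}. No-go results for particular families, such as two-column fields~\cite{BBC}, were previously obtained by BRST methods.

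\subsection{Scalars, three-forms and hooks}

If the third particle is a scalar,~\eqref{main} equals one for $\mu^*=J\lambda$ and zero otherwise. So two massless particles of the same statistics couple to a scalar exactly when their diagrams agree below the first row, with the chirality prescribed by~\eqref{J}. The coupling is unique and has $k=\lambda_1+\mu_1$.

Next consider three three-forms at $k=2$, in $D\geq11$. Here $J\nu^*=\nu$ and $d_\theta=0$. For $D>11$ the product $\Lambda^3T\otimes\Lambda^3T$ does not contain $\Lambda^3T$, and there is no amplitude. For $D=11$ it contains it once, as $\Lambda^6T$, with highest weight vector
\[
x=e_1\wedge e_2\wedge e_3\wedge e_4\wedge\bar e_4\wedge e_*\ .
\]
The operator $E_\theta=e_1\wedge e_2$ annihilates each of these six vectors, so $x$ solves~\eqref{reduced} and $N_2=1$. Moreover $x$ is antisymmetric in the two legs, as Section~\ref{identical} requires for identical particles when $\nu_1=1$. This is the Chern-Simons coupling $C\wedge F\wedge F$ of eleven-dimensional supergravity.

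Finally, we list all the couplings of two distinguishable hook particles $h=(2,1)$ to a third particle $X$ of low spin, in $D\geq10$. The gravitational couplings of the hook were studied in~\cite{BSZ}. By~\eqref{bound} we need $k\geq3$.

At $k=3$ we have $Jh=(1,1)$, so~\eqref{duality} and~\eqref{classical} show that $N_3(h,h,X)$ is the multiplicity of $JX$ in
\[
(1,1)\otimes(1,1)=(2,2)+(2,1,1)+(1,1,1,1)+(2)+(1,1)+(0)\ .
\]
For $k\geq4$ we take a hook as third leg, and look for $(k-2,1)$ in $h\otimes X$. By the Newell-Littlewood rule~\cite{KT}, the constituents of this shape with $k\geq4$ are
\begin{gather*}
h\otimes(0)\supset(2,1)\ ,\qquad h\otimes(1)\supset(3,1)\ ,\qquad h\otimes(1,1)\supset2\,(2,1)\ ,\\
h\otimes(2)\supset2\,(2,1)+(4,1)\ ,\qquad h\otimes h\supset3\,(3,1)\ .
\end{gather*}
Formula~\eqref{classical} applies to all of them except the graviton at $k=4$. In that case it applies with the graviton as third leg, and gives the multiplicity of $(2)$ in $h\otimes h$, which is again two. The complete list of $N_k(h,h,X)$ is:
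\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccccc|}
\hline
$X$ & scalar & vector & two-form & graviton & hook\\
\hline
$k=3$ & 0 & 1 & 0 & 0 & 1\\
$k=4$ & 1 & 0 & 2 & 2 & 0\\
$k=5$ & 0 & 1 & 0 & 0 & 3\\
$k=6$ & 0 & 0 & 0 & 1 & 0\\
\hline
\end{tabular}
\end{center}

The generating function of~\cite{Met1} for general $D$ is built from two kinds of blocks, both linear in the momenta. One contains a single polarization, and the other contains one polarization from each leg. For two hooks these blocks can only give $k\geq6$ with a scalar and $k\geq5$ with a vector. The scalar coupling at $k=4$ and the vector coupling at $k=3$ thus lie outside that class.

\section*{Epilogue}

We have solved the LG equations at three points for all masses and all finite spins in $D\geq5$. With three massless legs, the Lorentz transformations that fix the null plane act on the particles with coefficients linear in their positions $z_i$. The resulting equations are those of WZW conformal blocks, and the number of derivatives plays the role of the level. This gives an explicit construction~\eqref{reduced}, a closed counting formula~\eqref{main}, and a sharp lower bound on the number of derivatives with which a given particle can interact. All the massless amplitudes turn out to be local.

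Some questions remain. We have not given a closed formula for the number of couplings of definite parity, or of three identical particles. We have identified two vector spaces, but we have not exhibited a current algebra acting in the scattering problem. Above all, it would be interesting to know whether the four-particle test of~\cite{BC}, which selects the couplings that can belong to a consistent theory, also has a simple form in terms of the fusion ring.

\end{document}
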